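\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Birth of Lorenz attractors at local bifurcations\\ of the least possible codimension.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Lorenz attractors are known to arise from a triple zero eigenvalue in systems with symmetry \cite{SST93,DKO95}. Among all vector fields, the singularities used for this have codimension at least six. We prove that the least codimension of a local bifurcation that produces Lorenz attractors is four. In a generic family with at most three parameters, in any dimension, no Lorenz attractors are born from an equilibrium. In dimension four and higher, they are born in $C^\infty$-generic unfoldings of an open class of equilibria with eigenvalues $0,0,\pm i\omega$ and one vanishing quadratic coefficient.

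\section*{Introduction}

This paper determines how many parameters are needed for a Lorenz attractor to grow out of an equilibrium when the system has no symmetry. By a Lorenz attractor we mean the attractor of the Afraimovich--Bykov--Shilnikov geometric model \cite{ABS77,ABS82}, see Definition~\ref{LA}. For a family of vector fields $X_\mu$, we say that Lorenz attractors are {\em born} at $(O^*,\mu^*)$ if there are $\mu_j\to\mu^*$ and Lorenz attractors $\Lambda_j$ of $X_{\mu_j}$ which shrink to the point $O^*$.

For chaotic dynamics in general, the question of the simplest local bifurcation has been answered. Shilnikov homoclinic loops occur in generic unfoldings of the nilpotent triple zero eigenvalue, which has codimension three \cite{IR05}. They also occur at the Hopf-zero singularity, which has codimension two. This was proved in \cite{BV84} for $C^\infty$ families and in \cite{BIS20} for analytic ones. However, the H\'enon-like attractors obtained from these loops are not robust: small perturbations create stable periodic orbits.

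The Lorenz attractor does persist under all small perturbations, and much less is known about the singularities that generate it. It was found in the normal form of a symmetric triple zero eigenvalue in \cite{SST93}, and its birth from a degenerate singularity in $\R^3$ was proved in \cite{DKO95}. Further rigorous results were obtained in \cite{OT17,CTZ18,KKST24}. All these singularities have a triple zero eigenvalue with at least two eigenvectors. Without symmetry this alone is a degeneracy of codimension at least five, and certain quadratic terms must vanish as well. Thus their codimension among all vector fields is at least six. To our knowledge, the least codimension has not been determined, nor has codimension three been excluded.

We use a degenerate case of the Hopf--Bogdanov--Takens singularity; see \cite{LZ98} for the non-degenerate case. Let $X_\mu$, $\mu\in\R^4$, be a $C^\infty$ family of vector fields in $\R^n$, $n\ge4$, which satisfies the four conditions below.

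\smallskip
A) $X_0$ has an equilibrium at the origin with a double non-semisimple zero eigenvalue and a simple pair $\pm i\omega$, $\omega>0$. The other $n-4$ eigenvalues have negative real parts.
\smallskip

By normal form theory and Borel's lemma \cite{Tak74,BV84}, there are $C^\infty$ coordinates $(x,y,\zeta,v)\in\R^2\times\mathbb C\times\R^{n-4}$, depending smoothly on $\mu$, in which $X_\mu$ is a sum of two families. One is flat at the origin of $\R^n\times\R^4$. The other leaves the subspace $v=0$ invariant and is given there by
\begin{equation}\label{nf}
\dot x=y,\qquad \dot y=\Phi(x,y,R,\mu),\qquad \dot\zeta=\Psi(x,y,R,\mu)\,\zeta,\qquad R=|\zeta|^2 .
\end{equation}
We call $X_\mu$ {\em symmetric} if the flat part vanishes near the origin. Give $x,y,R$ the weights $1,2,3$. At $\mu=0$,
$$
\Phi=px^2-ax^3-bxy-cR+(\mbox{weight}\ge4),\qquad 2\,{\rm Re}\,\Psi=\kappa x+(\mbox{weight}\ge2).
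$$

B) $p=0$.

\smallskip
C) $a>0$ and $c>0$. After scaling the coordinates so that $a=c=1$, the pair $(b,\kappa)$ lies in the open set $\mathcal K$ of Lemma~\ref{cycle}. For every $b>0$, this set contains $(b,\kappa)$ for all sufficiently large $\kappa$.

\smallskip
D) The five functions $\Phi,\Phi_x,\Phi_{xx},\Phi_y,{\rm Re}\,\Psi$, restricted to $y=R=0$, have a non-zero Jacobian with respect to $(x,\mu)$ at the origin.
\smallskip

Conditions A and B define a singularity of codimension four, and D says that the family unfolds it transversely. An example, for large $\kappa$, is
$$
\dot x=y,\quad \dot y=\mu_1+\mu_2x+\mu_3y-x^3-xy-|\zeta|^2,\quad \dot\zeta=(i+\mu_4+\kappa x/2)\zeta,\quad \dot v=-v .
$$
Families are considered on a product of closed balls, with the $C^\infty$ topology.

\medskip
{\bf Main Theorem.} {\em
{\rm 1)} Let $k\le3$ and let $n$ be arbitrary. For a residual set of $k$-parameter families of vector fields in $\R^n$, there is no point at which Lorenz attractors are born.

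{\rm 2)} Let $n\ge4$. Every family satisfying A--D has a neighbourhood $\mathcal U$ in the space of four-parameter families such that each family in $\mathcal U$ satisfies A--D at some point $(O^*,\mu^*)$ near the origin. For a residual subset of $\mathcal U$, there are open parameter domains $\Delta_j\to\mu^*$ such that the system has a Lorenz attractor for all $\mu\in\Delta_j$, and these attractors shrink to $O^*$ as $j\to\infty$.}
\medskip

For item 1 we show that, in all relevant cases of codimension at most three, one separatrix of the saddle leaves a fixed neighbourhood of the singularity. For item 2 we find in system (\ref{nf}) a heteroclinic cycle whose connections are all tangential. An arbitrarily small perturbation turns it into a pair of homoclinic loops along which the extended unstable manifold touches the stable one. After this tangency is unfolded, the rescaled first return map is close to an expanding Lorenz map.

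The use of flat perturbations is due to Broer and Vegter \cite{BV84}. The last step is a non-symmetric version of a criterion of Shilnikov \cite{Sh81}, proved in the symmetric case by Rychlik \cite{Ry90}. We prove it by the scheme used for non-simple homoclinic tangencies of diffeomorphisms in \cite{Tat01,GOT14}: the parameter that breaks the tangency of the extended unstable manifold becomes a coefficient of the limit return map. We also take the term ``non-simple'' from \cite{GOT14}.

The theorem has two limitations. First, ``residual'' in item 2 cannot be replaced by ``open and dense'' (Remark~\ref{flat}), and our method does not apply to analytic families. Second, for $n=3$ we obtain only the lower bound four.

Section~\ref{sec:def} gives the definitions. In Section~\ref{sec:ret} we construct the first return map, state four lemmas and deduce the Main Theorem. The lemmas are proved in Sections~\ref{sec:12}--\ref{sec:4}.

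\section{Setting of the problem and basic definitions}\label{sec:def}

An equilibrium $O$ is a {\em Lorenz saddle} if it has simple real eigenvalues $\gamma>0$ and $-\nu\gamma$, where $0<\nu<1$, and all other eigenvalues have real parts less than $-\nu\gamma$. Its unstable manifold consists of $O$ and two separatrices $\Gamma_\pm$. The strong stable manifold $W^{ss}(O)$ divides $W^s(O)$ into two halves.

\begin{df}\label{LA}{\rm
A vector field with a Lorenz saddle $O$ {\em has a Lorenz attractor} if there is a cross-section $D=\{|u|\le u_0,\ |w|\le1\}$, $w\in\R^{n-2}$, meeting $W^s_{loc}(O)$ along $u=0$, with the following properties.

(i) The first return map $(u,w)\mapsto(f,g)$ takes $D\setminus\{u=0\}$ into a compact subset of ${\rm int}\,D$. Its limits as $u\to\pm0$ are the points where $\Gamma_\pm$ first meet $D$.

(ii) The separatrix values $A_\pm$ in the expansion $f=u_\pm+A_\pm|u|^\nu+o(|u|^\nu)$ are non-zero.

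(iii) In the supremum norms,
\begin{equation}\label{abs}
\|f_u^{-1}\|<1,\quad \|g_w\|<1,\quad \|g_uf_u^{-1}\|\,\|f_w\|<(1-\|f_u^{-1}\|)(1-\|g_w\|).
\end{equation}
}\end{df}

We use the following results of \cite{ABS77,ABS82}; see \cite[Section 2]{OT17} for the formulation in arbitrary dimension. Let $\mathcal D$ be the closure of the union of the forward orbits of $D$. It contains a uniquely defined compact transitive invariant set $\Lambda$, the {\em Lorenz attractor}. This set contains $O$ and $\Gamma_\pm$, it has positive topological entropy, and saddle periodic orbits are dense in it. The conditions of Definition~\ref{LA} persist under sufficiently small smooth perturbations, and $\mathcal D$ then stays in any prescribed neighbourhood of its original position.

The proof of item 1 uses only that $\Lambda$ has positive entropy and contains a Lorenz saddle with both separatrices. It therefore applies to the Guckenheimer--Williams model \cite{GW79} as well.

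Along $W^u(O)$ there is a unique continuous field of two-dimensional planes $P^{ue}$ that is invariant under the linearized flow and is spanned at $O$ by the eigenvectors of $\gamma$ and $-\nu\gamma$. It is the field of tangent planes to the extended unstable manifolds. On compact pieces of $W^u(O)$ it depends continuously on the vector field \cite{book}.

\begin{df}\label{ns}{\rm
Let $O$ be a Lorenz saddle with $0.9<\nu<1$ whose remaining eigenvalues have real parts less than $-\gamma$.

(a) We say that $O$ has a {\em non-simple butterfly} if $\Gamma_+$ and $\Gamma_-$ lie in the same open half of $W^s(O)$ and $P^{ue}\subset TW^s(O)$ along both of them.

(b) We say that $O$ belongs to a {\em non-simple cycle} if there is a hyperbolic equilibrium $E$, whose unstable eigenvalues form one non-real pair, such that:

\quad (b1) $\Gamma_\pm\subset W^s(E)$, and $P^{ue}\subset TW^s(E)$ along $\Gamma_\pm$;

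\quad (b2) there are two distinct orbits $C_\pm\subset W^u(E)\cap W^s(O)$ along which $TW^u(E)\subset TW^s(O)$, and they lie either both in $W^{ss}(O)$ or both in the same open half of $W^s(O)$.
}\end{df}

We repeatedly use one standard perturbation. Let $S$ be a local cross-section at a regular point $M$, and let $(t,m)\in[-1,0]\times S$ be flow-box coordinates in a thin box ending on $S$. Given an affine map $\psi$ of $S$ close to the identity, replace $\partial_t$ in the box by its image under
$$
(t,m)\mapsto\bigl(t,\;m+\theta(t)\chi(m)(\psi(m)-m)\bigr).
$$
Here $\theta=0$ near $t=-1$, $\theta=1$ near $t=0$, and $\chi$ is a cut-off function equal to $1$ near $M$. An orbit that used to reach $S$ at a point $m$ near $M$ now reaches it at $\psi(m)$. The perturbation tends to zero in $C^\infty$ as $\psi\to{\rm id}$, uniformly along any $C^\infty$-convergent sequence of fields. We say that $\psi$ is {\em inserted} at $S$.

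\section{The first return map and the main lemmas}\label{sec:ret}

Let a $C^\infty$ field $Z$ have a non-simple butterfly, and let the eigenvalues at $O$ be non-resonant. By Sternberg's theorem \cite{St58}, in some $C^\infty$ coordinates near $O$ the system is
$$
\dot u=\gamma u,\qquad \dot z=-\nu\gamma z,\qquad \dot w=\gamma Bw .
$$
Choose $\sigma>1$ and a Euclidean norm such that $\|e^{Bt}\|\le e^{-\sigma t}$ for $t\ge0$. We may assume that both loops enter $O$ from $z>0$. Along them $|w|/z\to0$. So we can scale the coordinates in such a way that:
\begin{itemize}
\item the set $\{|u|\le1,\ |z|\le2,\ |w|\le1\}$ is as small as we wish and meets the loops only along their initial and final arcs;
\item the loops cross $\Pi=\{z=1\}$ at distinct points $(0,w_\pm)$ with $|w_\pm|<1/2$.
\end{itemize}

The local map from $\Pi$ to the cross-sections $\{u=\pm1\}$ is
\begin{equation}\label{loc}
T_0:\ (u,w)\mapsto(z_1,w_1)=\bigl(|u|^\nu,\ e^{-B\ln|u|}w\bigr).
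\end{equation}
The global maps along $\Gamma_\pm$ are local diffeomorphisms
$$
T_\pm:\ (z_1,w_1)\mapsto(\bar u,\bar w)=\bigl(G_\pm(z_1,w_1),K_\pm(z_1,w_1)\bigr),
$$
with $G_\pm(0,0)=0$ and $K_\pm(0,0)=w_\pm$. On the $u$-axis we have $P^{ue}=\{dw=0\}$. Non-simplicity therefore means that $\partial_{z_1}G_\pm(0,0)=0$. It follows that $h_\pm=\partial_{z_1}K_\pm(0,0)\neq0$.

Take linear forms $l_\pm$ with $l_\pm(h_\pm)=1$. Let $Z_\eps$ be the field obtained by inserting at $\Pi$, near $(0,w_\pm)$, the maps
\begin{equation}\label{ins}
(u,w)\mapsto\bigl(u+m_\pm+A_\pm l_\pm(w-w_\pm),\ w\bigr),\qquad m_\pm=\mp0.9\,\eps,\quad A_\pm=\pm1.7\,\eps^{1-\nu}.
\end{equation}
The two boxes lie in $z\ge1$, so $T_0$ does not change. Clearly $Z_\eps\to Z$ in $C^\infty$ as $\eps\to+0$.

\begin{lm}\label{resc} {\rm(}\textsc{Rescaling Lemma}{\rm)}.
Put $u=\eps U$ and $\rho=\min(2\nu-1,\sigma-1)>0$. For $0<\pm U\le1$ and $|w|\le1$, the first return map of $Z_\eps$ satisfies
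$$
\bar U=\pm\bigl(-0.9+1.7|U|^\nu\bigr)+O(\eps^\rho),\qquad \bar w=w_\pm+O(\eps^\rho),
$$
$$
\frac{\partial\bar U}{\partial U}=|U|^{\nu-1}\bigl(1.7\nu+O(\eps^\rho)\bigr),\quad
\frac{\partial\bar w}{\partial U}=|U|^{\nu-1}O(\eps^\rho),\quad
\frac{\partial(\bar U,\bar w)}{\partial w}=O(\eps^\rho),
$$
uniformly in $(U,w)$. The field $Z_\eps$ has a Lorenz attractor for all small $\eps>0$.
\end{lm}

The next two lemmas supply the butterfly.

\begin{lm}\label{but}
A $C^\infty$ field with a non-simple cycle is a $C^\infty$-limit of fields having a non-simple butterfly with a non-resonant saddle. The butterflies and the supports of the perturbations can be taken in any neighbourhood of the cycle.
\end{lm}

\begin{lm}\label{cycle}
There is an open set $\mathcal K\subset\R^2$, containing $(b,\kappa)$ for every $b>0$ and all sufficiently large $\kappa$, with the following property. Every symmetric family satisfying A--D has a non-simple cycle in an arbitrarily small neighbourhood of the origin, for some arbitrarily small $\mu$.
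\end{lm}

The last lemma is the obstruction. Suppose that the linear part of a field $X$ at an equilibrium $O^*$ has a one-dimensional kernel, spanned by $e$. Let $l\ne0$ be a linear form that vanishes on its range. We call $l\bigl(D^2X(O^*)(e,e)\bigr)$ the {\em fold coefficient}. Up to a non-zero factor, this is the coefficient $p$ in condition B.

\begin{lm}\label{esc}
Let the zero eigenvalue of $X$ at $O^*$ form a single Jordan block of size $k\ge2$, with a non-zero fold coefficient. Let each of the other eigenvalues either have a negative real part or be simple and purely imaginary. Suppose that $X_j\to X$ in $C^3$ and that $O_j\to O^*$ are Lorenz saddles of $X_j$. Then there is a neighbourhood of $O^*$ such that, for all large $j$, one of the separatrices of $O_j$ leaves it.
\end{lm}

{\bf Proof of item 1 of the Main Theorem.} Consider the 2-jets of equilibria for which at least one of the following holds:

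(i) the kernel of the linear part has dimension at least two;

(ii) the characteristic polynomial is divisible by $s^2(s^2+\omega^2)^2$ for some $\omega>0$;

(iii) the kernel is one-dimensional, the fold coefficient is zero, and the characteristic polynomial is divisible by $s^3$ or by $s^2(s^2+\omega^2)$ for some $\omega>0$.

These sets are semialgebraic. Among the jets of equilibria their codimensions are at least $4$, $5$ and $3+1$, respectively. By Thom's transversality theorem, a residual set of families with at most three parameters avoids them.

Suppose that in such a family Lorenz attractors $\Lambda_j$ are born at $(O^*,\mu^*)$. Their saddles $O_j$ tend to $O^*$, so $O^*$ is an equilibrium. It has no eigenvalue with a positive real part. Indeed, such an eigenvalue would be the limit of the unstable eigenvalues $\gamma_j$. The local unstable manifolds of $O_j$ would then have size bounded from below, although they lie in $\Lambda_j$.

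Hence $\gamma_j\to0$. The eigenvalues $-\nu_j\gamma_j$ tend to zero too, so zero is a multiple eigenvalue at $O^*$. If only two eigenvalues were on the imaginary axis, $\Lambda_j$ would lie in a two-dimensional centre manifold for large $j$. It would then have zero entropy by the Poincar\'e--Bendixson theorem. Thus the characteristic polynomial is divisible by $s^3$ or by $s^2(s^2+\omega^2)$.

Since (i)--(iii) do not hold, Lemma~\ref{esc} applies. Its conclusion is impossible, because $\Lambda_j$ contains both separatrices and shrinks to $O^*$. \hfill$\square$

\medskip
{\bf Proof of item 2 of the Main Theorem.} The equalities in A and B are $n+4$ equations on the 2-jet of the field. They express the vanishing of the field, of the trace and determinant of the $2\times2$ block with small eigenvalues, of the real part of the pair near $\pm i\omega$, and of the fold coefficient. Condition D says that these equations are regular with respect to the point and the parameter. By the implicit function theorem, every family in a small neighbourhood $\mathcal U$ has a solution $(O^*,\mu^*)$ that depends continuously on the family. The remaining conditions are open.

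Let $\mathcal G_j\subset\mathcal U$ consist of the families with the following property. There are a value $\bar\mu$ with $|\bar\mu-\mu^*|<1/j$ and a compact subset of the open $1/j$-ball about $O^*$ such that all fields close to $X_{\bar\mu}$ have a Lorenz attractor in this subset. The set $\mathcal G_j$ is open.

It is also dense. Take any family in $\mathcal U$ and multiply its flat part by a cut-off function vanishing in a small ball about $(O^*,\mu^*)$. By flatness, the change tends to zero in $C^\infty$ as the ball shrinks. The new family is symmetric. By Lemma~\ref{cycle}, for some $\bar\mu$ close to $\mu^*$ the field $X_{\bar\mu}$ has a non-simple cycle close to $O^*$. By Lemmas~\ref{but} and~\ref{resc}, there are fields $Y$ arbitrarily close to $X_{\bar\mu}$ with a Lorenz attractor near this cycle, and the attractor persists under small perturbations of $Y$. When $Y$ is close enough to $X_{\bar\mu}$, the family $X_\mu+(Y-X_{\bar\mu})$ belongs to $\mathcal G_j$.

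The set $\bigcap_j\mathcal G_j$ is the required residual set. The domain $\Delta_j$ is a small neighbourhood of the corresponding value $\bar\mu$. \hfill$\square$

\begin{rem}\label{flat}{\rm
No Lorenz attractors are born at the singularity of a symmetric family. Indeed, a small compact invariant set lies in $\{v=0\}$, where the flow commutes with the rotations of $\zeta$. A hyperbolic periodic orbit must be invariant under these rotations. So it either lies in the plane $\zeta=0$ or is a circle on which $x,y,R$ are constant. The closure of the union of such orbits carries no entropy. Since symmetric families are dense in $\mathcal U$, the residual set in item 2 has empty interior.
}\end{rem}

\section{Proof of Lemmas~\ref{resc} and~\ref{but}.}\label{sec:12}

\subsection{Proof of Lemma~\ref{resc}.}

After the insertion of (\ref{ins}), the function $K_\pm$ is unchanged and $G_\pm$ is replaced by a function $\tilde G_\pm$ such that
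$$
\tilde G_\pm=m_\pm+A_\pm z_1+O(z_1^2+|w_1|),\quad
\partial_{z_1}\tilde G_\pm=A_\pm+O(|z_1|+|w_1|),\quad
\partial_{w_1}\tilde G_\pm=O(1),
$$
uniformly in $\eps$. By (\ref{loc}), for $|w|\le1$ we have
$$
z_1=\eps^\nu|U|^\nu,\qquad |w_1|+\|\partial_ww_1\|=O(|u|^\sigma),\qquad \partial_uw_1=O(|u|^{\sigma-1}).
$$
Substituting, we get
$$
\bar U=\eps^{-1}\tilde G_\pm=\mp0.9\pm1.7|U|^\nu+O(\eps^{2\nu-1}+\eps^{\sigma-1}),\qquad \bar w=w_\pm+O(\eps^\nu).
$$
For the derivatives,
$$
\frac{\partial\bar U}{\partial U}=\frac{\partial\bar u}{\partial u}
=\nu\eps^{\nu-1}|U|^{\nu-1}\bigl(1.7\eps^{1-\nu}+O(\eps^\nu)\bigr)+O(\eps^{\sigma-1}),
$$
$$
\frac{\partial\bar w}{\partial U}=O(\eps^\nu|U|^{\nu-1}),\qquad
\frac{\partial\bar U}{\partial w}=O(\eps^{\sigma-1}),\qquad
\frac{\partial\bar w}{\partial w}=O(\eps^\sigma).
$$
Since $|U|^{\nu-1}\ge1$ and $\rho<\nu$, these are the stated estimates.

For small $\eps$, the image of $D=\{|U|\le1,\ |w|\le1\}$ lies in $\{|U|\le0.95,\ |w|\le3/4\}$. The separatrix values are the non-zero numbers $A_\pm$. Since $1.7\nu>1.53$, we have $\|f_U^{-1}\|<2/3$. The other three norms in (\ref{abs}) are $O(\eps^\rho)$. Thus all conditions of Definition~\ref{LA} hold. \hfill$\square$

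\subsection{Proof of Lemma~\ref{but}.}

Every box below is placed on one of the four orbits $\Gamma_\pm,C_\pm$. It is taken so thin that it meets their union only in its central segment.

{\em Step 1: removal of resonances.} Add the fields $t(M-O)$ near $O$ and $t(M-E)$ near $E$, with fixed cut-offs; here $M$ is the variable point. This shifts all eigenvalues at $O$ and $E$ by $t$. For all but countably many $t$, both equilibria become non-resonant. Let $t\to0$ through such values.

The connections may break, and we restore them. Take a cross-section at a point of each of the four orbits. On it we have an incoming point with a line, namely the trace of $\Gamma_\pm$ with $P^{ue}$, or a point of $W^u(E)$ with the trace of $TW^u(E)$. We also have an outgoing manifold, the trace of $W^s(E)$ or of $W^s(O)$, respectively. At $t=0$ the point lies on the manifold and the line is tangent to it. The point and the line vary continuously with $t$, and the manifold varies continuously in $C^1$. Hence both incidences are restored by inserting an affine map that tends to the identity as $t\to0$.

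On the sections to $C_\pm$ we are free to choose the target points in $W^s(O)$ near the old ones. By (b2), we can choose them in the same open half. We may therefore assume that $O$ and $E$ are non-resonant and that $C_\pm$ lie in the same open half of $W^s(O)$.

{\em Step 2: passage near $E$.} Take Sternberg coordinates $(\xi,\eta)\in\R^{n-2}\times\mathbb C$ near $E$, so that
$$
\dot\xi=H\xi,\qquad \dot\eta=\beta\eta,
$$
where $H$ is a stable matrix and ${\rm Re}\,\beta>0$. Choose points $(\xi_\pm,0)\in\Gamma_\pm$ and $(0,\eta_\pm)\in C_\pm$ close to $E$. Let $S_\pm$ be a cross-section at $(\xi_\pm,0)$ which is the product of a hyperplane in the $\xi$-space and $\mathbb C$. By (b1), the trace of $P^{ue}$ on $S_\pm$ is spanned by a vector $(e_\pm,0)$. Take real linear forms $L_\pm$ with $L_\pm(e_\pm)=1$, and insert at $S_\pm$ the map
$$
(\xi,\eta)\mapsto\Bigl(\xi,\ \eta+e^{-\beta T}\eta_\pm\bigl(1+iL_\pm(\xi-\xi_\pm)\bigr)\Bigr).
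$$
It tends to the identity as $T\to\infty$.

The new separatrix leaves $S_\pm$ from the point $(\xi_\pm,e^{-\beta T}\eta_\pm)$. There $P^{ue}$ is spanned by the vector field and by $(e_\pm,ie^{-\beta T}\eta_\pm)$. After time $T$ the separatrix is at $(e^{HT}\xi_\pm,\eta_\pm)$, and $P^{ue}$ is spanned by
$$
(He^{HT}\xi_\pm,\ \beta\eta_\pm)\qquad\mbox{and}\qquad(e^{HT}e_\pm,\ i\eta_\pm).
$$
As $T\to\infty$, this point tends to $(0,\eta_\pm)\in C_\pm$. Since ${\rm Re}\,\beta\ne0$, the numbers $\beta\eta_\pm$ and $i\eta_\pm$ are independent over $\R$. Hence the plane tends to $\{d\xi=0\}=TW^u(E)$.

{\em Step 3: closing the loops.} Fix a box on $C_\pm$ beyond the point $(0,\eta_\pm)$. By Step 2, the separatrix reaches the end section of this box at a point that tends to $C_\pm$, and the trace of $P^{ue}$ there tends to the trace of $TW^u(E)$. Insert an affine map, tending to the identity as $T\to\infty$, that takes this point and this line exactly to their limits.

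Beyond the box the separatrix now coincides with $C_\pm$, and $P^{ue}\subset TW^s(O)$ along it by (b2). This is a non-simple butterfly. Steps 2 and 3 do not change the field near $O$, so the saddle is still non-resonant. \hfill$\square$

\section{Proof of Lemma~\ref{cycle}.}\label{sec:3}

\subsection{The limit family.}

Consider the system for $(x,y,R)$ given by (\ref{nf}), in which $\dot R=2\,{\rm Re}\,\Psi\cdot R$. Since $a\ne0$, a $\mu$-dependent shift of $x$ makes $\Phi_{xx}$ vanish at $x=y=R=0$. By condition D, the values of $\Phi,\Phi_x,\Phi_y,2\,{\rm Re}\,\Psi$ at this point can be taken as the parameters $\mu_1,\dots,\mu_4$. Rescale as follows:
$$
(x,y,R,t)\to(\eps x,\eps^2y,\eps^3R,t/\eps),\qquad \mu=(\eps^3m_1,\eps^2m_2,\eps m_3,\eps m_4).
$$
We obtain
\begin{equation}\label{scaled}
\begin{array}{l}
\dot x=y,\qquad \dot y=m_1+m_2x-x^3+(m_3-bx)y-R+O(\eps),\\
\dot R=\bigl(m_4+\kappa x+O(\eps)\bigr)R,
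\end{array}
\end{equation}
where the $O(\eps)$ terms are small in $C^1$ on compact sets.

At $\eps=0$, up to a shift of $x$, this family contains the system
\begin{equation}\label{lim}
\dot x=y,\qquad \dot y=-V'(x)+(\tau-bx)y-R,\qquad \dot R=\kappa(x-x_*)R
\end{equation}
for any $\ell,\tau,x_*$, where
$$
V'(x)=x(x-1)(x+\ell),\qquad V(x)=\frac{x^4}4-(1-\ell)\frac{x^3}3-\ell\frac{x^2}2 .
$$
Fix $b>0$, and put $O=(0,0,0)$, $E=(1,0,0)$.

\subsection{The invariant plane $R=0$.}

First let $\tau=0$. Choose $0<\ell\le1/4$ so small that $36b\sqrt\ell<1$ and $\ell^3<b/10$. In the plane, $O$ is a saddle with eigenvalues $\pm\sqrt\ell$, and $E$ is a hyperbolic sink. The energy $h=y^2/2+V(x)$ satisfies
$$
\dot h=-bxy^2 .
$$
The bounded region $\Omega=\{x>0,\ h<0\}$ is forward invariant. By LaSalle's principle, all its orbits tend to $E$. The right separatrix $\Gamma_+$ lies in $\Omega$.

Follow the left separatrix $\Gamma_-$ as long as $x<0$ and $h\le\ell^3$. On this arc $h>0$. For $x\le0$ we have
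$$
V(x)\ge|x|^3/4-\ell x^2/2\ge-\ell^3 ,
$$
which gives $|x|\le3\ell$ and $|y|\le2\ell^{3/2}$ on the arc. If $y=0$ at a point of the arc, then $V(x)>0$, so $x<-\ell$ and $\dot y>0$. Hence $x$ changes direction at most once, and its total variation is at most $6\ell$. The gain in energy is therefore at most
$$
\int b|x||y|\,|dx|\le36b\,\ell^{7/2}<\ell^3 .
$$
The arc cannot converge to an equilibrium, since $h\le0$ at all equilibria. So $\Gamma_-$ reaches $x=0$ with $y>0$ and $h<\ell^3$.

On $[0,1]$ we have $-V(x)\ge x^3/12$. Suppose that $h$ stayed non-negative along $\Gamma_-$ while $0\le x\le1$. Then $y\ge(x^3/6)^{1/2}$, so $\Gamma_-$ would reach $x=1$ and lose energy at least
$$
b\int_0^1x\,(x^3/6)^{1/2}\,dx=\frac{2b}{7\sqrt6}>\frac b{10}>\ell^3 .
$$
This is a contradiction. Thus $\Gamma_-$ also enters $\Omega$ and tends to $E$.

Next consider the stable separatrix that enters $O$ from $x>0$, $y<0$. In backward time $h$ grows along it from zero, so $y\le-\sqrt{-2V(x)}$ for $0<x\le1$. The slope $dy/dx=-V'/y-bx$ is then bounded on each interval $[x_1,1]$ with $x_1>0$. Hence this separatrix crosses the line $x=1$ at a point $(1,-y_0)$ with $y_0>0$, and $y<0$ on the arc from this point to $O$.

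These properties persist for small $\tau$. The eigenvalues at $O$ are the roots of $s^2-\tau s-\ell$, so we can fix a small $\tau>0$ for which:

\smallskip
(a) in the plane $R=0$, the point $O$ is a saddle with eigenvalues $\gamma$ and $-\nu\gamma$, $0.9<\nu<1$, and both its unstable separatrices tend to the hyperbolic sink $E$.
\smallskip

Choose a small parallelogram $\Sigma\subset\{|x|<1/2\}$ around $O$ in which $O$ is the only complete orbit. We take it so that the planar field points strictly outwards on two opposite sides $\Sigma_\pm$ and strictly inwards on the other two. Choose $R_0>0$ such that the same is true of the $(x,y)$-components of (\ref{lim}) for $0\le R\le R_0$. Put $\mathcal B=\Sigma\times[0,R_0]$.

There are numbers $0<y_1<y_0<y_2$ and $t_1>0$ with two properties. First, every planar orbit starting at $(1,-\tilde y)$, $\tilde y\in[y_1,y_2]$, has $y<0$ for $0\le t\le t_1$ and lies in ${\rm int}\,\Sigma$ at $t=t_1$. Second, the orbits with $\tilde y=y_1$ and $\tilde y=y_2$ subsequently leave $\Sigma$ through different sides $\Sigma_\pm$.

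\subsection{The unstable manifold of $E$.}

Put $\kappa=\delta^{-2}$ and $x_*=1-\delta s$, where $s>0$ and $\delta>0$ is small. In the variables $x=1+\delta\xi$, $R=r/\delta$, $t=\delta\theta$, system (\ref{lim}) becomes
\begin{equation}\label{kick}
\xi'=y,\qquad y'=-r+O(\delta),\qquad r'=(\xi+s)r .
\end{equation}
The origin is an equilibrium with one eigenvalue $s$ and two eigenvalues of order $\delta$. Its strong unstable manifold depends continuously on $(\delta,s)$, including at $\delta=0$. For $\delta>0$ it coincides with $W^u(E)$. Consider its branch with $r>0$.

At $\delta=0$, system (\ref{kick}) is the Blasius equation for $-(\xi+s)$. Along the branch, $y$ and $\xi$ are negative and decreasing. Since $r'\le sr$, the solution exists for all $\theta$. The variable $\xi$ tends to $-\infty$ at least linearly, so $r$ eventually decays faster than exponentially. Hence $y$ has a finite negative limit. The scaling $(\xi,y,r,\theta)\to(s\xi,s^2y,s^3r,\theta/s)$ shows that this limit is $-Js^2$, where $J>0$ is a constant. Define $s_1,s_2$ by $Js_i^2=y_i$.

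Fix a small $\alpha>0$. At some sufficiently late time $\theta$, common to all $s\in[s_1,s_2]$,
\begin{equation}\label{after}
\xi+s<-1,\qquad |y+Js^2|<\alpha,\qquad 0<r<\alpha .
\end{equation}
By continuity, for all small $\delta>0$ there is a point of $W^u(E)$ which depends continuously on $s$, has bounded $\xi$, and satisfies (\ref{after}).

Return to the variables of (\ref{lim}) and count time from this point. Initially $x=1+O(\delta)$ and $x<x_*-\delta$. As long as $x\le x_*-\delta$, we have $\dot R\le-R/\delta$, and so
$$
R(t)\le\frac\alpha\delta\,e^{-t/\delta},\qquad \int_0^tR\,dt\le\alpha .
$$
By Gronwall's inequality, on bounded time intervals $(x,y)$ then stays $O(\alpha+\delta)$-close to the planar orbit of $(1,-Js^2)$. The constant does not depend on $\alpha$ or $\delta$.

For small $\alpha$ and $\delta$ this gives $y<0$ up to time $t_1$. Thus the inequality $x\le x_*-\delta$ is not violated before $t_1$. It also holds in $\mathcal B$, where $x<1/2$. Moreover, $R(t_1)<R_0$ for small $\delta$.

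Let $I$ be the interval of values $x_*=1-\delta s$, $s\in[s_1,s_2]$. Choosing first $\alpha$ and then $\delta$ small, we obtain the following for all sufficiently large $\kappa$.

\smallskip
(b) For $x_*\in I$, the eigenvalue in the $R$-direction is positive at $E$ and less than $-2\gamma$ at $O$. In $\mathcal B$, the factor multiplying $R$ in the equation for $\dot R$ is negative. Orbits can leave $\mathcal B$ only through the faces $\Sigma_\pm\times[0,R_0]$, and they cross these faces transversely. The only complete orbit in $\Sigma\times\{0\}$ is $O$.

\smallskip
(c) There is a point of $W^u(E)\cap{\rm int}\,\mathcal B$ that depends continuously on $x_*\in I$. For the two endpoints of $I$, its forward orbit leaves $\mathcal B$ through different faces.
\smallskip

Properties (a)--(c) persist under perturbations that are $C^1$-small uniformly in $x_*\in I$ and keep $\dot R$ divisible by $R$. Define $\mathcal K$ as the set of pairs $(b,\kappa)$ for which (a)--(c) hold with some $\ell,\tau,I,\mathcal B$. This set is open, and for every $b>0$ it contains $(b,\kappa)$ for all large $\kappa$.

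\subsection{The cycle.}

Let $(b,\kappa)\in\mathcal K$. For every small $\eps>0$, properties (a)--(c) hold for system (\ref{scaled}) along the corresponding segment of parameters. The values of $x_*$ for which the orbit in (c) leaves $\mathcal B$ through one face or through the other form two disjoint, non-empty, relatively open subsets of $I$. Since $I$ is connected, for some $x_*$ this orbit stays in $\mathcal B$ forever. By (b), $R\to0$ along it, and it tends to $O$.

Return to $\R^n$ at this parameter value. The real parts of the eigenvalues in the $\zeta$-plane are one half of the eigenvalues in the $R$-direction. The last $n-4$ eigenvalues have negative real parts bounded away from zero as $\eps\to0$. Hence, for small $\eps$, the equilibria $O$ and $E$ have the spectra required in Definition~\ref{ns}.

The plane $\{\zeta=0,\ v=0\}$ is invariant, so its tangent planes along $\Gamma_\pm$ are the planes $P^{ue}$. By (a), a neighbourhood of $\Gamma_\pm$ in this plane lies in $W^s(E)$. This gives (b1).

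The surface $W^u(E)\setminus\{E\}$ is obtained by rotating a single orbit in $\zeta$, and it lies entirely in $W^s(O)$. So any two of its orbits can serve as $C_\pm$. The rotations form a connected group and preserve $W^{ss}(O)\cap\{v=0\}$. Therefore $C_\pm$ lie either both in $W^{ss}(O)$ or both in the same open half of $W^s(O)$. This gives (b2).

In the original variables, the parameter value and the size of the cycle are $O(\eps)$. \hfill$\square$

\section{Proof of Lemma~\ref{esc}.}\label{sec:4}

\subsection{Choice of coordinates.}

The positive eigenvalue $\gamma_j$ of $O_j$ tends to zero. Move $O_j$ to the origin. After a convergent sequence of linear changes, we have coordinates $(\xi,w)\in\R^k\times\R^{n-k}$ in which the linear part of $X_j$ is ${\rm diag}(N_j,B_j)$. Here
$$
N_j\to N,\qquad N\xi=(\xi_2,\dots,\xi_k,0),
$$
and $B_j$ tends to an invertible matrix $B$.

The number $\gamma_j$ is an eigenvalue of $N_j$, so the spectrum of $B_j$ lies in the left half-plane. We can arrange that $\langle B_jw,w\rangle\le0$. Indeed, each simple imaginary pair of $B$ corresponds to a $2\times2$ block of $B_j$, which we write as multiplication by a complex number. On the remaining block we use a fixed adapted norm.

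The operator $\varphi\mapsto D\varphi(\xi)N\xi-B\varphi$ is invertible on quadratic maps $\varphi:\R^k\to\R^{n-k}$, because $N$ is nilpotent and $B$ is invertible. So a convergent sequence of changes $w\to w+\varphi_j(\xi)$ removes the terms quadratic in $\xi$ from the equation for $w$. Writing $r=|\xi|+|w|$, we obtain
\begin{equation}\label{blocks}
\dot\xi=N_j\xi+F_j(\xi)+O(r|w|+|\xi|^3),\qquad \dot w=B_jw+O(r|w|+|\xi|^3),
\end{equation}
uniformly in $j$. The maps $F_j$ are quadratic and converge to a map $F$.

Let $q(\xi)$ be the $k$-th component of $F$. The coefficient $p$ of $\xi_1^2$ in $q$ is a non-zero multiple of the fold coefficient. Replacing $\xi$ by $-\xi$ if necessary, we assume that $p>0$.

Let $l_j$ be a unit left eigenvector, $l_jN_j=\gamma_jl_j$. Every limit of $l_j$ annihilates the range of $N$. So, with a suitable choice of signs, $l_j\to(0,\dots,0,1)$.

\subsection{A Chetaev function.}

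We first show that for every $K>0$ there is a quadratic form $Q$ such that
\begin{equation}\label{pos}
q(\xi)+DQ(\xi)N\xi\ge\frac p2\,\xi_1^2+K(\xi_2^2+\dots+\xi_k^2).
\end{equation}
This is an elementary instance of the Kalman--Yakubovich lemma. Take $Q=\sum_{i<k}c_i\xi_i\xi_{i+1}$. Then
$$
DQ(\xi)N\xi=\sum_{i<k}c_i(\xi_{i+1}^2+\xi_i\xi_{i+2}),\qquad \xi_{k+1}=0 .
$$
Consider the matrix of the difference of the two sides of (\ref{pos}). Its first diagonal entry is $p/2>0$. Its leading principal submatrix of order $i+1$ involves only $c_1,\dots,c_i$, and $c_i$ enters only the last diagonal entry, with coefficient $1$. Choosing $c_1,c_2,\dots$ large in turn makes all leading principal minors positive. This proves (\ref{pos}).

Now put
$$
\mathcal L=l_j\xi+Q(\xi)-|w| .
$$
This function is Lipschitz along orbits, so it is enough to estimate its derivative almost everywhere. Below, $o(1)$ denotes quantities that tend to zero as $j\to\infty$ and $r\to0$, for a fixed $Q$. In the region $\mathcal L>0$ we have
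$$
|w|\le|\xi_k|+o(1)|\xi|,\qquad r\le3|\xi| .
$$
Use (\ref{blocks}), (\ref{pos}) and $\langle B_jw,w\rangle\le0$. In this region they give
$$
\dot{\mathcal L}-\gamma_j\bigl(l_j\xi+Q(\xi)\bigr)\ge\frac p2\,\xi_1^2+K(\xi_2^2+\dots+\xi_k^2)-C|\xi_k||\xi|-o(1)|\xi|^2 .
$$
The constant $C$ comes from the terms $O(r|w|)$ in (\ref{blocks}) and does not depend on $Q$. We have
$$
C|\xi_k||\xi|\le\frac p4|\xi|^2+\frac{C^2}p\,\xi_k^2 .
$$
Take $K=p/2+C^2/p$. Since $k\ge2$, the right-hand side of the estimate for $\dot{\mathcal L}$ is then at least $(p/4-o(1))|\xi|^2$. Hence there is $r_0>0$ such that, for all large $j$,
\begin{equation}\label{grow}
\dot{\mathcal L}\ge\gamma_j\mathcal L\qquad\mbox{whenever }\ \mathcal L>0\ \mbox{ and }\ r\le r_0 .
\end{equation}

The separatrices of $O_j$ are tangent to an eigenvector $(e_j,0)$. Since $\gamma_j$ is simple, $l_je_j\ne0$. Therefore $\mathcal L>0$ on an initial arc of one of the separatrices. By (\ref{grow}), $\mathcal L$ grows exponentially along this separatrix as long as $r\le r_0$. As $\mathcal L$ is bounded in this region, the separatrix must leave it. Finally, the coordinate changes converge, so for large $j$ the region $r\le r_0$ contains a fixed neighbourhood of $O^*$. \hfill$\square$

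\end{document}
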